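\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\ee}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Non-intersection probabilities of random walks]
{Exact asymptotics for non-intersection probabilities of random walks in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take two independent random walks on $\mathbb Z^2$ or $\mathbb Z^3$ attracted to the same Brownian motion. We prove that the probability that their ranges up to time $n$ are disjoint is regularly varying, with index $-\zeta$ given by the Brownian intersection exponent ($\zeta=5/8$ in the plane). The conditioned and rescaled pair converges to two non-intersecting Brownian paths. The variance of the steps may be infinite. If the steps have a moment of order greater than two, then the probability is asymptotic to a positive constant times $n^{-\zeta}$.
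\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $d\in\{2,3\}$ and let
$$
S^i_n:=S^i_0+X^i_1+\ldots+X^i_n,\qquad n\ge0,\quad i=1,2,
$$
be random walks on $\mathbb Z^d$ whose steps form two independent i.i.d.\ sequences. Put $S^i[k,n]:=\{S^i_j:k\le j\le n\}$ and let
$$
T:=\min\{n\ge0:S^1[0,n]\cap S^2[0,n]\ne\emptyset\}
$$
be the first time at which the two ranges meet. We look for the exact asymptotics of
$$
\Pr(T>n),\qquad n\to\infty .
$$
A basic special case comes from a single walk $S$, read backwards from time $n$ and forwards from time $n+1$. Then $\Pr(T>n)$ is the probability that $n$ is a cut time of $S[0,2n+1]$.

For two independent Brownian motions started at distinct points,
$$
\Pr\big(W^1[0,t]\cap W^2[0,t]=\emptyset\big)=t^{-\zeta+o(1)},\qquad \zeta=\xi/2,
$$
where $\xi$ is the intersection exponent. In the plane $\zeta=5/8$. This was predicted by Duplantier and Kwon \cite{DK} and proved by Lawler, Schramm and Werner \cite{LSW}. In space the value is unknown, but $1/4<\zeta<1/2$, see \cite{L98}. The Brownian problem is also understood beyond the exponent: the conditioned paths converge to a limit and forget how they started \cite{L95,L98,LV}.

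For random walks the known results come in three degrees of precision.
\begin{itemize}
\item The relation $\Pr(T>n)=n^{-\zeta+o(1)}$ goes back to Burdzy and Lawler \cite{BL}. Cranston and Mountford \cite{CM} extended it to centred walks with finite variance.
\item For the simple random walk, Lawler \cite{L96} proved that $\Pr(T>n)\asymp n^{-\zeta}$.
\item For simple random walks stopped on leaving a large ball, Shiraishi \cite{Sh} proved that the conditioned walks have a local limit. Sharp estimates and couplings with non-intersecting Brownian paths are given in that paper and by Gao, Li, Panov and Shiraishi \cite{GLPS}.
\end{itemize}
For general step distributions we know of no estimate finer than $n^{-\zeta+o(1)}$ and of no conditional limit theorem. The finer results for the simple random walk rest on two tools:
\begin{itemize}
\item[(a)] a strong approximation by Brownian motion with polynomial errors;
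\item[(b)] discrete versions of the separation lemma and of the Beurling estimate.
\end{itemize}
Neither is available if all we know is that the walk obeys the central limit theorem.

Denisov, Sakhanenko and Wachtel \cite{DSW} met a similar obstacle for first-passage times on the line. They showed that the functional central limit theorem can replace the strong approximation. One restarts the walk at an intermediate time and couples only its remainder with a Brownian motion. The coupling error, measured by the Prokhorov distance, then gets multiplied by the small probability of having survived that far. A martingale controls the position at the intermediate time. The errors from different scales need not be summable, and they build up into a slowly varying factor.

We apply this idea to the intersection problem. Here the state of the process is a whole pair of paths, and the event $\{T>n\}$ is not continuous in the uniform norm. Moreover, the stochastic monotonicity which gives the a priori bounds in \cite{DSW} is absent. Our argument has four steps.
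\begin{enumerate}
\item Transfer the known Brownian results from exit times to fixed times.
\item Show that two walks which come macroscopically close meet soon afterwards.
\item Use the coupling to prove that a crude lower bound on $\Pr(T>n)$, relative to the earlier values of this sequence, gives sharp asymptotics on the next scales.
\item Show that the crude bound holds for one large $n$ and then reproduces itself.
\end{enumerate}
No separation lemma for random walks is needed.

\subsection{Statement of main results}
The two walks may have different step distributions. We always assume that
\begin{equation}\label{ass1}
\E X^i_1=0\quad\text{and the support of $X_1^i$ generates the group }\mathbb Z^d,\qquad i=1,2,
\end{equation}
and that, for some numbers $B_n>0$ and some positive definite matrix $\Gamma$,
\begin{equation}\label{ass2}
(S^i_n-S^i_0)/B_n\Rightarrow N(0,\Gamma),\qquad i=1,2 .
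\end{equation}
If the steps have the same finite covariance matrix $\Gamma$, then \eqref{ass2} holds with $B_n=\sqrt n$. The starting points may be random. They are independent of the steps and satisfy
\begin{equation}\label{ass3}
\Pr(S_0^1\ne S_0^2)>0,\qquad \sup_{n\ge1}\,n\,\E\min\Big\{1,\frac{|S_0^1|^2+|S_0^2|^2}{B_n^2}\Big\}<\infty .
\end{equation}
This covers any two distinct deterministic points. It also covers the case where $S_0^1=0$ and $S_0^2$ is distributed as a step.

Define
$$
s_n=(s_n^1,s_n^2),\qquad s^i_n(t):=\Gamma^{-1/2}S^i_{\lfloor nt\rfloor}/B_n .
$$
Let $\nu$ be the law of two Brownian motions from the origin conditioned to have disjoint paths on $(0,1]$. It depends only on $d$ and is constructed in Proposition~\ref{P.BM}.

\begin{theorem}\label{T1}
Under \eqref{ass1}--\eqref{ass3}, the conditional law of $s_n$ given $\{T>n\}$ converges weakly to $\nu$ in $D([0,1],\mathbb R^{2d})$.
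\end{theorem}

\begin{theorem}\label{T2}
Under \eqref{ass1}--\eqref{ass3},
\begin{equation}\label{main}
\Pr(T>n)=\frac{U(n)}{n^{\zeta}},
\end{equation}
where $U$ is positive and slowly varying.
\end{theorem}

Theorem~\ref{T2} sharpens the logarithmic asymptotics of \cite{BL,CM} to regular variation, and it removes the assumption of finite variance.

\begin{example}
Let $d=2$ and let $\Pr(X^i_1=x)$ be proportional to $(1+|x|)^{-4}$. The variance is infinite, and \eqref{ass2} holds with $B_n=\sqrt{n\log(n+1)}$. Hence $\Pr(T>2n)/\Pr(T>n)\to2^{-5/8}$, just as for the simple random walk.
\hfill$\diamond$
\end{example}

\subsection{Asymptotic behaviour of $U$}
A little more than finite variance makes the slowly varying factor converge.

\begin{theorem}\label{T3}
Assume \eqref{ass1}--\eqref{ass3} and that $\E|X_1^i|^q<\infty$, $i=1,2$, for some $q>2$. Then there are $U(\infty)\in(0,\infty)$ and $c>0$ such that
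$$
\Pr(T>n)=\frac{U(\infty)}{n^{\zeta}}\Big(1+O\big(e^{-c\sqrt{\log n}}\big)\Big).
$$
\end{theorem}

The next statement extends the local limit theorem of \cite{Sh} to general steps, with conditioning at fixed times.

\begin{theorem}\label{T4}
Under the assumptions of Theorem~\ref{T3}, for every $k$ the conditional law of $(S^1_j,S^2_j)_{j\le k}$ given $\{T>n\}$ converges in total variation as $n\to\infty$.
\end{theorem}

\begin{corollary}\label{C.cut}
Let $S$ be a walk satisfying \eqref{ass1} and \eqref{ass2}. Let $N_n$ be the number of $j\in[0,n)$ with $S[0,j]\cap S[j+1,n]=\emptyset$. Then $\E N_n\asymp n^{1-\zeta}U(n)$ for a slowly varying $U$. If the steps have a moment of order $q>2$, then $\E N_n\asymp n^{1-\zeta}$.
\end{corollary}

Indeed, let $S^1$ have the steps of $-S$ and start at $0$. Let $S^2$ have the steps of $S$ and start from one such step. The probability that $j$ is counted in $N_n$ lies between $\Pr(T>n)$ and $\Pr(T>\min\{j,n-1-j\})$. It remains to sum over $j$, using Theorems~\ref{T2} and \ref{T3} and Karamata's theorem.

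\begin{remark}
We do not know whether $U(n)$ converges for all walks with finite variance.
\hfill$\diamond$
\end{remark}

\section{Proof of Theorems~\ref{T1} and \ref{T2}}
After a linear change of coordinates, $\Gamma$ is the identity and the walks live on some lattice. Replacing $B_n$ by an equivalent sequence, we assume that $B_n^2/n$ is non-decreasing and slowly varying. We take $B_n=\sqrt n$ if the variance is finite, and we put $B_0:=B_1$.

Constants $C,c>0$ may change from line to line. They depend only on the step laws and on $\{B_n\}$. By $\vartheta(\ee)$ we denote any function of the form $C\exp(-c\sqrt{\log(1/\ee)})$. About the exponent we use only that $\zeta\le5/8$. Fix
$$
M:=2^{16},\qquad \Theta:=M^2+2 .
$$

We need three standard consequences of \eqref{ass1} and \eqref{ass2}, valid for each of the two walks. First (see \cite[Chapter XVII.5]{F}),
\begin{equation}\label{trunc}
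\E[|X_1|^2;|X_1|\le B_n]\le CB_n^2/n,\qquad \E[|X_1|;|X_1|>B_n]\le CB_n/n .
\end{equation}
Second, the local limit theorem \cite{Rv} gives
\begin{equation}\label{llt1}
\sup_x\Pr(S_k-S_0=x)\le CB_k^{-d},\qquad k\ge0 .
\end{equation}
It also gives, for every $L$, a constant $c_L>0$ such that
\begin{equation}\label{llt2}
\sum_{u=k+1}^{2k}\Pr(S_u-S_0=x)\ge c_L\,kB_k^{-d}
\end{equation}
for all large $k$ and all lattice points with $|x|\le LB_k$. The summation over $u$ takes care of periodicity.

Third, we use the functional central limit theorem in the same form as \cite{DSW}. There is a non-increasing sequence $\pi_n\to0$ such that, for every $n$, the walk can be coupled with a standard Brownian motion $W$ so that
\begin{equation}\label{coupl}
\Pr\Big(\sup_{t\le\Theta}|s_n(t)-s_n(0)-W(t)|>\pi_n\Big)\le\pi_n .
\end{equation}
Enlarging $\pi_n$, we may also assume that
\begin{equation}\label{pi}
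\pi_n\ge n^{-1/4}\qquad\text{and}\qquad \sqrt{k/n}\,B_n\le\sqrt2\,B_k\quad\text{for }\pi_n^2n\le k\le n .
\end{equation}

\subsection{Estimates for Brownian motions}
An \emph{admissible pair} $\gamma=(\gamma^1,\gamma^2)$ consists of two continuous curves which start at a common root, never return to it, and have no other common point. In this subsection the root is the origin. Under $\Pr_\gamma$, let $W=(W^1,W^2)$ be independent Brownian motions started at the ends of the two curves.

Let $\A(t_1,t_2)$ be the event that $\gamma^1\cup W^1[0,t_1]$ and $\gamma^2\cup W^2[0,t_2]$ meet only at the root. Let $\tau^i_\rho$ be the hitting time of the sphere $\{|x|=\rho\}$ by $W^i$. Put
$$
\A(t):=\A(t,t),\qquad \A_\rho:=\A(\tau^1_\rho,\tau^2_\rho),\qquad \tau_\rho:=\max\{\tau^1_\rho,\tau^2_\rho\}.
$$
Write $\gamma_\rho$ for the pair extended by $W^i[0,\tau_\rho^i]$, $i=1,2$. Let $\mathcal X$ be the set of admissible pairs whose curves end at their first visits to the unit sphere.

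The following result is due to Lawler \cite{L95} for $d=2$, and to Lawler \cite{L98} and Lawler and Vermesi \cite{LV} for $d=3$; see also \cite{GLPS}. In \cite{LV} the error is a power of $\rho$, but the slower rate stated here is enough for us.

\begin{theoremA}
There are $\beta>0$, $\rho_0\ge2$ and a bounded function $Q:\mathcal X\to(0,\infty)$ such that the following holds for all $\gamma,\gamma'\in\mathcal X$ and $\rho\ge\rho_0$, with $\omega(\rho):=e^{-\beta\sqrt{\log\rho}}$.
\begin{itemize}
\item[(a)] $|\rho^\xi\,\Pr_\gamma(\A_\rho)-Q(\gamma)|\le C\omega(\rho)Q(\gamma)$.
\item[(b)] The laws of $\gamma_\rho$ under $\Pr_\gamma(\cdot|\A_\rho)$ and of $\gamma'_\rho$ under $\Pr_{\gamma'}(\cdot|\A_\rho)$ can be coupled so that, with probability at least $1-C\omega(\rho)$, the corresponding curves coincide from their first visits to $\{|x|=\sqrt\rho\}$ onwards.
\end{itemize}
\end{theoremA}

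Let $\mathcal Y_\ee$ be the set of admissible pairs contained in $\{|x|<\ee\}$. We extend $Q$ by putting $Q(\gamma):=\lim_{\rho\to\infty}\rho^\xi\Pr_\gamma(\A_\rho)$, so that $Q(\lambda\gamma)=\lambda^\xi Q(\gamma)$. The strong Markov property at $\tau^1_\ee,\tau^2_\ee$ and part (a) show that the limit exists and that
\begin{equation}\label{rad}
\Pr_\gamma(\A_\rho)=Q(\gamma)\rho^{-\xi}\big(1+O(\omega(\rho/\ee))\big),\qquad \gamma\in\mathcal Y_\ee,\quad\rho\ge\rho_0\ee .
\end{equation}
If $\gamma$ consists of two segments lying, apart from the root, in opposite open half-spaces, then $Q(\gamma)>0$. Indeed, with positive probability each $W^i$ stays in its half-space until it reaches a large sphere.

Let $\mathcal L$ be the class of measurable functionals of paths on $[0,1]$ which are bounded by $1$ and $1$-Lipschitz in the uniform norm. The aim of this subsection is a version of Theorem~A for fixed times.

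\begin{proposition}\label{P.BM}
There is a finite measure $\mu$ on $C([0,1],\mathbb R^{2d})$, of total mass $\kappa>0$, such that for all small $\ee$, all $\gamma\in\mathcal Y_\ee$ and all $F\in\mathcal L$,
$$
\big|\E_\gamma[F(W);\A(1)]-Q(\gamma)\mu(F)\big|\le\vartheta(\ee)Q(\gamma)+Ce^{-c/\ee}.
$$
\end{proposition}

We define $\nu:=\mu/\kappa$. The proof uses two lemmas.

\begin{lemma}\label{L.ret}
Let $0<\rho'<\rho$ and let $K$ be a curve joining $\{|x|\le\rho'\}$ to $\{|x|\ge\rho\}$. A Brownian motion started in $\{|x|\ge\rho\}$ reaches $\{|x|\le\rho'\}$ without having hit $K$ earlier with probability at most $C(\rho'/\rho)^{1/2}$.
\end{lemma}
\begin{proof}
For $d=3$ the ball is reached with probability at most $\rho'/\rho$. For $d=2$ apply the inversion $z\mapsto1/z$ and the Beurling estimate \cite[Section 3.8]{L05}.
\end{proof}

\begin{lemma}\label{L.slow}
If $\gamma\in\mathcal Y_\ee$ and $\rho_0\ee\le\eta\le1$, then
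$$
\Pr_\gamma\big((\A(\eta)\cup\A_\eta)\cap\{\tau_\eta>\eta\}\big)\le CQ(\gamma)e^{-c/\eta}+Ce^{-c/\ee}.
$$
In particular,
\begin{equation}\label{upBM}
\Pr_\gamma(\A(1))\le CQ(\gamma)+Ce^{-c/\ee}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\eta_j:=2^{-j}\eta$ and let $J$ be the last index with $\eta_J\ge\rho_0\ee$. On the event in question, let $j\in[0,J]$ be the largest index with $\tau_{\eta_j}>\eta_j$. A Brownian motion stays in a ball of radius $\rho$ for a time $\rho/2$ with probability at most $Ce^{-c/\rho}$. So the case $j=J$ has probability at most $Ce^{-c/\ee}$.

If $j<J$, then $\tau_{\eta_{j+1}}\le\eta_{j+1}$. Hence $\A_{\eta_{j+1}}$ occurs, and $\tau^i_{\eta_j}-\tau^i_{\eta_{j+1}}>\eta_j/2$ for some $i$. By \eqref{rad} and the strong Markov property, this has probability at most $CQ(\gamma)\eta_j^{-\xi}e^{-c/\eta_j}$. Summing over $j$ gives the first claim. For \eqref{upBM} take $\eta=1$ and note that $\A(1)\cap\{\tau_1\le1\}\subset\A_1$.
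\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.BM}]
Fix a small $\bar\ee$ and put $\eta:=\omega(1/\bar\ee)^{1/6}$. Then $\eta/\bar\ee\ge\bar\ee^{-1/4}$, and therefore
\begin{equation}\label{eta}
\omega(\eta/\bar\ee)\le\eta^3,\qquad(\bar\ee/\eta)^{1/4}\le\eta^3 .
\end{equation}
Let $\gamma\in\mathcal Y_\ee$ with $\ee\le\bar\ee$. Call a quantity \emph{small} if its modulus is at most $C\eta^{1/3}Q(\gamma)+Ce^{-c/\ee}$. Put
$$
\widetilde W^i:=W^i(\tau^i_\eta+\cdot),\qquad\mathcal B:=\A(\tau^1_\eta+1,\tau^2_\eta+1)\subset\A(1)\cap\A_\eta .
$$

By the strong Markov property,
$$
\E_\gamma[F(\widetilde W);\mathcal B]=\E_\gamma[f(\gamma_\eta);\A_\eta],\qquad\text{where }f(\gamma'):=\E_{\gamma'}[F(W);\A(1)].
$$
Suppose two pairs in $\eta\mathcal X$ coincide from their first visits to $\{|x|=\sqrt{\bar\ee\eta}\}$ onwards, and attach the same Brownian motions to both. The two events $\A(1)$ can differ only if some $W^i$ enters the ball of radius $\sqrt{\bar\ee\eta}$ while avoiding the common part of the other curve. By Lemma~\ref{L.ret} and \eqref{eta}, the two values of $f$ differ by at most $C\eta^3$.

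The law of $\gamma_\eta$ given $\A_\eta$ is a mixture of the corresponding laws for pairs in $\bar\ee\mathcal X$. So Theorem~A(b) shows that $\E_\gamma[f(\gamma_\eta)|\A_\eta]$ varies by at most $C\eta^3$ as $\gamma$ ranges over $\mathcal Y_{\bar\ee}$. Using \eqref{rad} and $\xi\le2$, we find a number $g_{\bar\ee}(F)$, independent of $\gamma$, such that
\begin{equation}\label{g}
\E_\gamma[F(\widetilde W);\mathcal B]=Q(\gamma)\big(g_{\bar\ee}(F)+O(\eta)\big).
\end{equation}

From now on let $\ee\le\bar\ee/2$, and put $\lambda:=\sqrt{1+\eta}$. By Lemma~\ref{L.slow}, the probability of $\A(1+\eta)\setminus\mathcal B$ is small. Brownian scaling and \eqref{g} give, up to small terms,
$$
\Pr_\gamma(\A(1))=\Pr_{\lambda\gamma}(\A(1+\eta))\le\Pr_{\lambda\gamma}(\mathcal B)=\lambda^\xi\Pr_\gamma(\mathcal B).
$$
Together with \eqref{upBM}, this shows that $\Pr_\gamma(\A(1)\setminus\mathcal B)$ is small.

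By Lemma~\ref{L.slow} again, $\Pr_\gamma(\mathcal B,\tau_\eta>\eta)$ is small. Let $m$ be the modulus of continuity of $\widetilde W$ on $[0,1]$ at scale $\eta$. It is independent of $\A_\eta$, and $\Pr(m>\eta^{1/3})\le C\eta^3$. So $\Pr_\gamma(\mathcal B,m>\eta^{1/3})$ is small as well. If $\tau_\eta\le\eta$ and $m\le\eta^{1/3}$, then $\sup_{t\le1}|W(t)-\widetilde W(t)|\le C\eta^{1/3}$. Consequently,
\begin{equation}\label{g2}
\E_\gamma[F(W);\A(1)]-Q(\gamma)g_{\bar\ee}(F)\quad\text{is small, uniformly in }F\in\mathcal L .
\end{equation}

Fix $\gamma_0$ with $Q(\gamma_0)>0$ and consider the measures
$$
\mu_h:=\Pr_{h\gamma_0}(W\in\cdot\,,\A(1))/Q(h\gamma_0),\qquad h\downarrow0 .
$$
By \eqref{g2}, $\limsup_{h\to0}\sup_F|\mu_h(F)-g_{\bar\ee}(F)|\le C\eta^{1/3}$ for every small $\bar\ee$. Thus $(\mu_h)$ is Cauchy in the bounded Lipschitz metric, which is complete. Its limit $\mu$ satisfies $|\mu(F)-g_{\bar\ee}(F)|\le C\eta^{1/3}$. Taking $\bar\ee=2\ee$ in \eqref{g2} gives the asserted estimate.

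It remains to check that $\kappa>0$. On $\A_2\setminus\A(t)$ one of the Brownian motions passes from radius $1$ to radius $2$ within time $t$. Hence
$$
\Pr_{h\gamma_0}(\A(t))\ge\Pr_{h\gamma_0}(\A_2)-Ce^{-c/t}\Pr_{h\gamma_0}(\A_1).
$$
Divide by $Q(h\gamma_0)$ and let $h\to0$. By scaling, $\kappa t^{-\zeta}\ge2^{-\xi}-Ce^{-c/t}$, and this is positive for small $t$.
\end{proof}

\subsection{Near misses}
The next estimate makes up for the discontinuity of the event $\{T>n\}$. Showing that a path is easy to hit on most scales near each of its points is a familiar device for the simple random walk, see \cite{L96}. Here we use only scales at which \eqref{coupl} is effective.

\begin{proposition}\label{P.near}
There is $c_0\in(0,1]$ such that, for all starting points, $0\le t\le\Theta-1$ and $\pi_n\le\delta\le1$,
$$
\Pr\Big(\dist(s^1_n[0,t],s^2_n[0,t])\le\delta,\ \ s^1_n[0,t+\delta]\cap s^2_n[0,t+\delta]=\emptyset\Big)\le C\delta^{c_0}.
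$$
The same bound holds for two independent Brownian motions and all $\delta\in(0,1]$, if the inequality for the distance is made strict.
\end{proposition}

We may assume that $\delta$ is small. By \eqref{pi}, $n\ge\delta^{-4}$. Put
$$
k_j:=4^j\lceil\delta^{3/2}n\rceil,\qquad r_j:=\sqrt{k_j/n},
$$
and let $J$ be the largest index with $k_J\le\delta n$. Then $J\ge\frac15\log_2(1/\delta)$. Let $\mathcal I$ be the set of multiples of $\lfloor\delta^2n\rfloor$ in $[0,tn]$; it has at most $C\delta^{-2}$ elements. For $v\in\mathcal I$ and $0\le j<J$ define
$$
Z^i_j(v):=\max_{u\le k_{j+1}}\frac{|S^i_{v+u}-S^i_v|}{r_jB_n},\qquad
\Xi_j(v):=\sum_{u,u'=v+k_j+1}^{v+2k_j}G_{k_j}(S^1_{u'}-S^1_u),
$$
where $G_k(x):=\sum_{l=0}^k\Pr(S^2_l-S^2_0=x)$.

\begin{lemma}\label{L.blocks}
There is a constant $L$ such that, with probability at least $1-C\delta$, the following holds for $i=1,2$ and all $v\in\mathcal I$:
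\begin{itemize}
\item[(a)] $|S^i_{v+u}-S^i_v|\le r_0B_n$ for all $u\le\delta^2n$;
\item[(b)] $Z^i_j(v)>L$ for at most $J/4$ indices $j$;
\item[(c)] $\Xi_j(v)>Lk_j^3B_{k_j}^{-d}$ for at most $J/4$ indices $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Outside an event of probability $\pi_n\le\delta$, the increments of $s^i_n$ differ from those of a Brownian motion $W$ by at most $2\delta\le r_0/2$. For each $v$, the oscillation of $W$ over a time $\delta^2$ exceeds $r_0/2$ with probability at most $C\exp(-c\delta^{-1/2})$. This gives (a).

Let $Y_0$ be the oscillation of $W(v/n+\cdot)$ on $[0,r_1^2]$, divided by $r_0$. For $j\ge1$ let $Y_j$ be its oscillation on $[r_j^2,r_{j+1}^2]$, divided by $r_j$. These variables are independent and $\E e^{Y_j}\le C$. On the coupling event,
$$
Z^i_j(v)\le1+\sum_{l\le j}2^{l-j}Y_l .
$$
So a failure of (b) forces $\sum_{j<J}Y_j>(L-1)J/8$. For large $L$ this has probability at most $(Ce^{-(L-1)/8})^J\le2^{-15J}\le\delta^3$.

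Write $k=k_j$. By \eqref{llt1} applied to both walks,
$$
\E\,\Xi_j(v)\le C\sum_{u,u'=1}^k\sum_{l=0}^kB^{-d}_{\max\{l,|u-u'|\}}\le Ck\sum_{l=0}^k(l+1)B_l^{-d}\le Ck^3B_k^{-d}.
$$
The last step is Karamata's theorem, which applies because $1-d/2>-1$. For fixed $v$ the variables $\Xi_j(v)$ are independent. So (c) fails with probability at most $2^J(C/L)^{J/4}\le\delta^3$, if $L$ is large. A union bound over $v$ completes the proof.
\end{proof}

\begin{lemma}\label{L.hit}
Let $k$ be large. Let $x_1,\ldots,x_k$ be lattice points within distance $(3L+3)B_k$ of a lattice point $y$, and suppose that $\sum_{u,u'}G_k(x_{u'}-x_u)\le Lk^3B_k^{-d}$. Then $S^2$, started at $y$, visits one of these points within $2k$ steps with probability at least $c_1$, where $c_1>0$ is a constant.
\end{lemma}
\begin{proof}
Let $V$ be the number of pairs $(u,l)$ with $k<l\le2k$ and $S^2_l=x_u$. By \eqref{llt2}, $\E V\ge ck^2B_k^{-d}$. By \eqref{llt1} and the Markov property,
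$$
\E V^2\le CkB_k^{-d}\sum_{u,u'}G_k(x_{u'}-x_u)\le CLk^4B_k^{-2d}.
$$
Now use $\Pr(V>0)\ge(\E V)^2/\E V^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.near}]
Condition on a path $S^1$ with the properties (a)--(c) of Lemma~\ref{L.blocks}. Let $\tau$ be the first step at which $S^2/B_n$ is within distance $\delta$ of $s_n^1[0,t]$, and suppose that $\tau\le tn$. By (a), there is $v\in\mathcal I$ with $|S^2_\tau-S^1_v|\le2r_0B_n$.

Call $j<J$ an \emph{attempt} if
$$
Z^1_j(v)\le L,\qquad\Xi_j(v)\le Lk_j^3B_{k_j}^{-d},\qquad|S^2_{\tau+k_j}-S^2_\tau|\le Lr_jB_n .
$$
This is decided by time $\tau+k_j$. At an attempt, the points $S^1_u$ with $v+k_j<u\le v+2k_j$ lie within $(2L+2)r_jB_n\le(3L+3)B_{k_j}$ of $S^2_{\tau+k_j}$, by \eqref{pi}. By Lemma~\ref{L.hit}, $S^2$ hits one of them before time $\tau+k_{j+1}$ with conditional probability at least $c_1$. Hence the probability of making at least $J/4$ attempts without a hit is at most $(1-c_1)^{J/4}\le\delta^{c}$.

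On the other hand, apply Lemma~\ref{L.blocks}(b) to $S^2_{\tau+\cdot}$. It shows that there are at least $J/4$ attempts with probability at least $1-C\delta$. All the times involved are at most $tn+k_J\le(t+\delta)n$. This proves the bound for the walks.

For Brownian motions, let the rescaled walks converge to them almost surely. On the Brownian event the walk event occurs for all large $n$, since disjoint compact sets are at positive distance. The bound follows from Fatou's lemma.
\end{proof}

\subsection{Upper bounds}
It is useful to allow the walks to have a past. By \emph{initial data} we mean random finite subsets $K^1,K^2$ of the lattice together with starting points $S_0^i\in K^i$, all independent of the steps. From now on $T$ is the first $n\ge0$ for which $K^1\cup S^1[0,n]$ and $K^2\cup S^2[0,n]$ intersect. The setting of the theorems is $K^i=\{S^i_0\}$. Let $R_n$ be the largest norm of a point in the union of these two sets, and put
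$$
\Delta:=\sup_{n\ge1}n\,\E\min\{1,R_0^2/B_n^2\},\qquad p(x):=\Pr(T>x),
$$
$$
U(n):=n^\zeta p(n),\qquad H(n):=n^{3/4}p(n).
$$
The constants $C,c$ will not depend on the initial data.

Let $A:=\max\{252,190/c_0\}$. We call an integer $n$ \emph{$\ee$-regular} if
\begin{equation}\label{reg}
\max_{1\le k\le n}H(k)\le2H(n),\qquad 1+\Delta\le\ee^{63}np(n),\qquad\pi_n\le\ee^A .
\end{equation}
By \eqref{pi}, we then have $\ee^{252}n\ge1$.

\begin{lemma}\label{L.up}
Let $n$ be $\ee$-regular, $\ee^{252}n\le k\le n$ and $0<\rho\le1$. Then
\begin{equation}\label{up}
p(k)\le2(n/k)^{3/4}p(n),\qquad\Pr(T>k,\,R_k>\rho B_n)\le C\rho^{-2}(k/n)^{1/4}p(n).
\end{equation}
\end{lemma}
\begin{proof}
The first bound restates the first condition in \eqref{reg}. Together with the second condition, it gives
$$
\Delta+\E[T\wedge k]=\Delta+\sum_{j=0}^{k-1}p(j)\le\ee^{63}np(n)+8k^{1/4}H(n)\le9(k/n)^{1/4}np(n).
$$
We have $\Pr(R_0>\rho B_n/2)\le4\rho^{-2}\Delta/n$. Write each step as $X'+X''$, where $X'$ and $X''$ are the centred versions of $X\mathbb I\{|X|\le B_n\}$ and $X\mathbb I\{|X|>B_n\}$. Since $T$ is a stopping time, Doob's inequality, Wald's identities and \eqref{trunc} give
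\begin{align*}
\Pr\Big(\max_{l\le T\wedge k}\Big|\sum_{j\le l}X_j'\Big|>\frac{\rho B_n}4\Big)&\le\frac{C\,\E[T\wedge k]}{\rho^2n},\\
\Pr\Big(\sum_{j\le T\wedge k}|X_j''|>\frac{\rho B_n}4\Big)&\le\frac{C\,\E[T\wedge k]}{\rho n}.
\end{align*}
Adding these bounds for both walks, we obtain the second inequality in \eqref{up}.
\end{proof}

\subsection{Rate of convergence in Theorems~\ref{T1} and \ref{T2}}
The following estimate is the core of the proof.

\begin{proposition}\label{P.main}
There is $\ee_0>0$ such that, for any initial data, any $\ee\le\ee_0$ and any $\ee$-regular $n$,
\begin{equation}\label{ratio}
\max_{n\le k\le M^2n}\Big|\frac{U(k)}{U(n)}-1\Big|\le\vartheta(\ee)\le\frac14
\end{equation}
and
\begin{equation}\label{funct}
\sup_{F\in\mathcal L}\big|\E[F(s_n)\mid T>n]-\nu(F)\big|\le\vartheta(\ee).
\end{equation}
\end{proposition}

We begin with the construction on which the proof rests. Put
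$$
a:=\lceil\ee^{252}n\rceil/n,\qquad b:=\lceil\ee^{12}n\rceil/n .
$$
By \eqref{up},
\begin{equation}\label{pab}
p(na)\le C\ee^{-189}p(n),\qquad p(nb)\le p(\lfloor nb/2\rfloor)\le C\ee^{-9}p(n).
\end{equation}

Define Brownian motions $W^i(t)$, $t\ge a$, with $W^i(a)=s^i_n(a)$, as follows. Couple their increments on $[a,b]$ with the steps in $(na,nb]$ by means of \eqref{coupl}. Do the same for the increments after $b$ and the steps after $nb$. These four couplings are taken independent of each other and of the history up to step $na$. In particular, the increments of $W$ after $b$ are independent of the $\sigma$-field $\mathcal H$ generated by the initial data, the walks up to step $nb$, and $W$ on $[a,b]$.

Let $G\in\mathcal H$ be the event that
\begin{gather*}
T>nb,\qquad R_{na}\le\ee^{31}B_n,\qquad R_{nb}\le\ee B_n,\qquad W^1[a,b]\cap W^2[a,b]=\emptyset,\\
\max_{a\le t\le b}|W^i(t)|\le2\ee\quad\text{and}\quad|W^i(b)|\ge\ee^{11},\qquad i=1,2 .
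\end{gather*}

On $G$ we turn the two Brownian pieces into an admissible pair. Move along the segment from $W^1(a)$ to $W^2(a)$. Let $z^2$ be its first point in $W^2[a,b]$, and let $z^1$ be the last point of $W^1[a,b]$ before $z^2$. Let $o$ be the midpoint of $[z^1,z^2]$. The curve $\gamma^i$ runs from $o$ straight to $z^i$, then backwards along $W^i$ to $W^i(a)$, and then forwards to $W^i(b)$. The pair $\gamma$ is admissible with root $o$, and
$$
\gamma^i=[o,z^i]\cup W^i[a,b],\qquad[o,z^i]\subset\{|x|\le\ee^{31}\},\qquad\gamma-o\in\mathcal Y_{3\ee}.
$$
For $t\ge b$, let $G(t)$ be the event that $G$ occurs and that $\gamma^1\cup W^1[b,t]$ and $\gamma^2\cup W^2[b,t]$ meet only at $o$.

\begin{lemma}\label{L.sand}
For every $t\in[1/2,\Theta-1]$,
$$
\Pr\big(\{T>n(t+\ee)\}\setminus G(t)\big)+\Pr\big(G(t+\ee)\setminus\{T>nt\}\big)\le C\ee\,p(n).
$$
\end{lemma}
\begin{proof}
Put $\delta:=5\pi_n\le\ee$. Each of the following events has probability at most $C\ee\,p(n)$.

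\smallskip
$E_1$: either $T>na$ and $R_{na}>\ee^{31}B_n$, or $T>nb$ and $R_{nb}>\ee B_n$. Here the bound is \eqref{up}.

\smallskip
$E_2$: $T>nb$ and $|s^i_n(b)|\le2\ee^{11}$ for some $i$. Condition on the history up to step $\lfloor nb/2\rfloor$. By \eqref{coupl}, the inequality has conditional probability at most $C(\ee^{11}/\sqrt b)^d+\pi_n\le C\ee^{10}$. Now use \eqref{pab}.

\smallskip
$E_3$: $T>na$ and $\sup_{a\le u\le\Theta}|s^i_n(u)-W^i(u)|>2\pi_n$ for some $i$. The probability is at most $4\pi_np(na)$.

\smallskip
$E_4$: $T>na$, and either the walks $s^i_n$ or the Brownian motions $W^i$ have ranges over $[a,t]$ at distance less than $\delta$, while their ranges over $[a,t+\delta]$ are disjoint. By Proposition~\ref{P.near}, the probability is at most $C\pi_n^{c_0}p(na)$, and $\pi_n^{c_0}\le\ee^{190}$.

\smallskip
$E_5$: $G$ occurs, and after time $b$ some $W^i$ reaches $\{|x|\le2\ee^{31}\}$ without having hit $W^{3-i}[a,b]$ since time $b$. By Lemma~\ref{L.ret}, the probability is at most $C\ee^{10}p(nb)$.

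\smallskip
Assume that none of $E_1,\ldots,E_5$ occurs.

Suppose first that $T>n(t+\ee)$. As $E_4$ fails, the ranges $s^i_n[a,t]$ are at distance at least $5\pi_n$. As $E_3$ fails, the ranges $W^i[a,t]$ are disjoint. As $E_1$, $E_2$ and $E_3$ fail, $G$ occurs. As $E_5$ fails, the sets $W^i[b,t]$ avoid $[z^1,z^2]$. Hence $G(t)$ occurs.

Suppose next that $G(t+\ee)$ occurs. Almost surely neither Brownian motion visits $o$, so the ranges $W^i[a,t+\delta]$ are disjoint. As $E_4$ and $E_3$ fail, the ranges $s^i_n[a,t]$ are disjoint. As $E_5$ and $E_3$ fail, $|s^i_n(u)|>\ee^{31}$ for $u\in[b,t]$. So after step $nb$, and up to step $nt$, the walks avoid the initial sets and everything visited up to step $na$. All remaining intersections are excluded by $T>nb$. Hence $T>nt$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.main}]
Put $\Lambda:=\E[Q(\gamma-o);G]$. Condition on $\mathcal H$ and apply Proposition~\ref{P.BM} to the pair $(\gamma-o)/\sqrt{t-b}\in\mathcal Y_{6\ee}$. Uniformly in $t\in[1/2,\Theta]$,
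\begin{equation}\label{Gt}
\Pr(G(t))=\kappa\Lambda t^{-\zeta}\big(1+O(\vartheta(\ee))\big)+O\big(e^{-c/\ee}p(nb)\big).
\end{equation}
By \eqref{pab}, the last term is $O(\ee p(n))$. By Lemma~\ref{L.sand}, $p(nt)$ lies between $\Pr(G(t+\ee))$ and $\Pr(G(t-\ee))$, up to an error $O(\ee p(n))$. Therefore
$$
p(nt)=\kappa\Lambda t^{-\zeta}\big(1+O(\vartheta(\ee))\big)+O(\ee p(n)),\qquad1\le t\le M^2 .
$$
The case $t=1$ gives
\begin{equation}\label{Lam}
\kappa\Lambda=p(n)\big(1+O(\vartheta(\ee))\big),
\end{equation}
and \eqref{ratio} follows.

Define $w^i(t):=W^i(b+t)-o$ for $0\le t\le1$. By Proposition~\ref{P.BM} and \eqref{Lam},
\begin{equation}\label{Fw}
\E[F(w);G(1+b)]=p(n)\big(\nu(F)+O(\vartheta(\ee))\big).
\end{equation}
By Lemma~\ref{L.sand}, the symmetric difference of $\{T>n\}$ and $G(1+b)$ is contained in $G(1-\ee)\setminus G(1+\ee)$, apart from an event of probability $O(\ee p(n))$. By \eqref{Gt}, it has probability $O(\vartheta(\ee)p(n))$.

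The modulus of continuity of $w$ at scale $b$ is independent of $\mathcal H$, and it exceeds $\ee$ with probability at most $C\ee^{10}$. If it does not exceed $\ee$, then $\sup_{t\le1}|s_n(t)-w(t)|\le C\ee$ on $G\setminus E_3$. In view of \eqref{pab}, we may therefore replace the left-hand side of \eqref{Fw} by $\E[F(s_n);T>n]$. This proves \eqref{funct}.
\end{proof}

\subsection{Proof of Theorems~\ref{T1} and \ref{T2}}
We have to show that all large $n$ are regular. The first lemma says that one regular integer is enough.

\begin{lemma}\label{L.prop}
Let $\ee\le\ee_0$ and let $n$ be $\ee$-regular for some initial data. Then every $n'\ge Mn$ is $\ee$-regular and satisfies $H(n')\ge H(n)$. Moreover, $H(n')\to\infty$ as $n'\to\infty$.
\end{lemma}
\begin{proof}
Put $\theta:=3/4-\zeta\ge1/8$. By \eqref{ratio},
$$
\tfrac34(k/n)^\theta\le H(k)/H(n)\le\tfrac54(k/n)^\theta,\qquad n\le k\le M^2n .
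$$
Let $Mn\le n'\le M^2n$. Since $M^\theta\ge4$, we have $H(n')\ge3H(n)$. Thus $H(k)\le2H(n)\le H(n')$ for $k\le n$, while $H(k)\le\frac53H(n')$ for $n\le k\le n'$. Also $n'p(n')\ge np(n)$ and $\pi_{n'}\le\pi_n$. So $n'$ is $\ee$-regular. Repeating the argument with $Mn,M^2n,\ldots$ in place of $n$ proves the lemma.
\end{proof}

\begin{lemma}\label{L.start}
If $K^i=\{S_0^i\}$ and \eqref{ass3} holds, then $H(n)\to\infty$.
\end{lemma}
\begin{proof}
Choose $x^1\ne x^2$ with $\Pr(S_0^1=x^1,S_0^2=x^2)>0$. The steps are centred and non-degenerate, so there are points $e^i$ in the supports of the $X_1^i$ with
$$
\langle e^1,x^1-x^2\rangle>0>\langle e^2,x^1-x^2\rangle .
$$
For a large integer $N$ consider the auxiliary initial data
$$
K^i:=\{x^i+je^i:0\le j\le\lceil B_N\rceil\},\qquad S_0^i:=x^i+\lceil B_N\rceil e^i .
$$
We mark the corresponding quantities with the index $N$. The sets $K^1$ and $K^2$ are disjoint, and $R_0\le C_0B_N$ with some $C_0\ge1$ independent of $N$. Since $B_k^2/k$ is non-decreasing, $\Delta_N\le C_0^2N$.

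After division by $B_N$, the two sets converge to the segments $[0,e^1]$ and $[0,e^2]$. These form an admissible pair $\gamma_0$ with $Q(\gamma_0)>0$. On $\A(t)$, each $W^i[0,t]$ is almost surely at positive distance from $\gamma_0^{3-i}\cup W^{3-i}[0,t]$. So the functional central limit theorem and Proposition~\ref{P.BM} give
$$
\liminf_{N\to\infty}p_N(tN)\ge\Pr_{\gamma_0}(\A(t))\sim\kappa Q(\gamma_0)t^{-\zeta},\qquad t\to\infty .
$$
Put $D:=\ee_0^{-63}(1+C_0^2)$. Since $\zeta<3/4$, we can fix an integer $t$ such that $H_N(tN)\ge DN^{3/4}$ for all large $N$. Let $n$ maximise $H_N$ on $[1,tN]$. Then $n^{3/4}\ge H_N(n)\ge N^{3/4}$, so $n\ge N$, and
$$
np_N(n)=n^{1/4}H_N(n)\ge DN\ge\ee_0^{-63}(1+\Delta_N).
$$
Fix $N$ so large that also $\pi_N\le\ee_0^A$. Then $n$ is $\ee_0$-regular for the auxiliary data. By Lemma~\ref{L.prop}, $H_N(k)\to\infty$ as $k\to\infty$.

With positive probability the original walks trace out $K^1$ and $K^2$ in their first $\lceil B_N\rceil$ steps. Hence $p(k+\lceil B_N\rceil)/p_N(k)$ is bounded away from zero, and the claim follows.
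\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}]
By \eqref{ass3}, $\Delta<\infty$. Fix $\ee\le\ee_0$. By Lemma~\ref{L.start}, there are arbitrarily large $n$ with $H(n)=\max_{k\le n}H(k)$, and $np(n)\to\infty$. So some integer is $\ee$-regular. By Lemma~\ref{L.prop}, all large integers are $\ee$-regular.

Since $\ee$ is arbitrary, the left-hand sides of \eqref{ratio} and \eqref{funct} tend to zero. The first of these facts says that $U$ is slowly varying. The second gives the weak convergence, because functionals bounded by $1$ and $1$-Lipschitz in the Skorokhod metric belong to $\mathcal L$.
\end{proof}

\section{Asymptotic properties of $U$}
In this section the steps have a moment of order $q>2$, and $B_n=\sqrt n$. Then $\Delta\le\E R_0^2$, with equality in the limit defining it, so \eqref{ass3} means that $\E R_0^2<\infty$. The Prokhorov distance in the functional central limit theorem decays polynomially, see for example \cite{E}. So we may take $\pi_n\le Cn^{-c}$ in \eqref{coupl} and \eqref{pi}.

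\subsection{Proof of Theorem~\ref{T3}}
The theorem follows from Lemma~\ref{L.start} and the next statement.

\begin{lemma}\label{L.conv}
For any initial data with $\Delta<\infty$, the limit $U(\infty):=\lim_{n\to\infty}U(n)$ exists, and
\begin{equation}\label{dom}
U(n)\le C(1+\Delta)\qquad\text{for all }n\ge1 .
\end{equation}
If $H$ is unbounded, then $U(\infty)>0$ and $U(n)/U(\infty)=1+O(e^{-c\sqrt{\log n}})$.
\end{lemma}
\begin{proof}
Put $\ee_n:=n^{-\alpha}$. Choose $\alpha\in(0,1/252]$ and $n_0\ge1$, depending only on the step laws, so that $\ee_n\le\ee_0$ and $\pi_n\le\ee_n^A$ for all $n\ge n_0$. Since $\ee_n^{63}np(n)\ge H(n)$, an integer $n\ge n_0$ is $\ee_n$-regular whenever
\begin{equation}\label{stable}
\max_{1\le k\le n}H(k)\le2H(n)\qquad\text{and}\qquad H(n)\ge1+\Delta .
\end{equation}

Let $n_*$ be the first $n$ with $H(n)>n_0+\Delta$. For $n<n_*$ we have $U(n)\le(n_0+\Delta)n^{-1/8}$. This settles the case $n_*=\infty$, in which $U(\infty)=0$.

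Let $n_*<\infty$. Then $n_*>n_0$, because $H(n)\le n$. Moreover, $n_*$ satisfies \eqref{stable}, and
$$
U(n_*)\le H(n_*)\le2H(n_*-1)\le2(n_0+\Delta).
$$
By Lemma~\ref{L.prop}, each of the integers $m_j:=M^jn_*$ satisfies \eqref{stable} and is therefore $\ee_{m_j}$-regular. By \eqref{ratio},
$$
\max_{m_j\le k\le m_{j+1}}\Big|\log\frac{U(k)}{U(m_j)}\Big|\le Ce^{-c\sqrt{\log m_j}},\qquad j\ge0 .
$$
These bounds are summable in $j$, with a sum bounded uniformly in $n_*$. The tail of the series from $j$ on is at most $Ce^{-c\sqrt{\log m_j}}$, with a smaller $c$. Hence $U(n)\le CU(n_*)$ for $n\ge n_*$, and $U(n)$ converges to a positive limit at the stated rate.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}}
Fix $k$ and let $Y:=(S^1_j,S^2_j)_{j\le k}$. A value $y$ of $Y$ defines deterministic initial data, consisting of the two ranges and their end points. Let $p_y$ be the corresponding tail function, and let $h(y):=\lim_{n\to\infty}n^\zeta p_y(n)$. This limit exists by Lemma~\ref{L.conv}.

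By the Markov property, the conditional law of $Y$ given $\{T>n\}$ has the density
$$
\frac{n^\zeta p_Y(n-k)}{U(n)}
$$
with respect to the unconditional law. By Theorem~\ref{T3}, this density converges pointwise to $h(Y)/U(\infty)$. By \eqref{dom}, for large $n$ it is bounded by a constant times $1+R_k^2$, which is integrable. Dominated convergence gives convergence in $L^1$, and hence convergence of the laws in total variation. \qed

\begin{thebibliography}{99}

\bibitem{BL} K. Burdzy and G. F. Lawler,
Non-intersection exponents for Brownian paths. Part I. Existence and an invariance principle.
\emph{Probab. Theory Related Fields} 84 (1990), 393--410.

\bibitem{CM} M. Cranston and T. S. Mountford,
An extension of a result of Burdzy and Lawler.
\emph{Probab. Theory Related Fields} 89 (1991), 487--502.

\bibitem{DSW} D. Denisov, A. Sakhanenko and V. Wachtel,
First-passage times for random walks with non-identically distributed increments.
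\emph{Ann. Probab.} 46 (2018), 3313--3350.

\bibitem{DK} B. Duplantier and K.-H. Kwon,
Conformal invariance and intersections of random walks.
\emph{Phys. Rev. Lett.} 61 (1988), 2514--2517.

\bibitem{E} U. Einmahl,
A useful estimate in the multidimensional invariance principle.
\emph{Probab. Theory Related Fields} 76 (1987), 81--101.

\bibitem{F} W. Feller,
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{GLPS} Y. Gao, X. Li, P. Panov and D. Shiraishi,
Scaling limit of the occupation measure of random walk cut points.
arXiv preprint, 2023.

\bibitem{L95} G. F. Lawler,
Nonintersecting planar Brownian motions.
\emph{Math. Phys. Electron. J.} 1 (1995), Paper 4.

\bibitem{L96} G. F. Lawler,
Cut times for simple random walk.
\emph{Electron. J. Probab.} 1 (1996), no.~13.

\bibitem{L98} G. F. Lawler,
Strict concavity of the intersection exponent for Brownian motion in two and three dimensions.
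\emph{Math. Phys. Electron. J.} 4 (1998), Paper 5.

\bibitem{L05} G. F. Lawler,
\emph{Conformally Invariant Processes in the Plane}. Amer. Math. Soc., 2005.

\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner,
Values of Brownian intersection exponents, II: Plane exponents.
\emph{Acta Math.} 187 (2001), 275--308.

\bibitem{LV} G. F. Lawler and B. Vermesi,
Fast convergence to an invariant measure for non-intersecting 3-dimensional Brownian paths.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 9 (2012), 717--738.

\bibitem{Rv} E. L. Rva\v{c}eva,
On domains of attraction of multi-dimensional distributions.
\emph{Selected Transl. Math. Statist. Probab.} 2 (1962), 183--205.

\bibitem{Sh} D. Shiraishi,
Two-sided random walks conditioned to have no intersections.
\emph{Electron. J. Probab.} 17 (2012), no.~18.

\end{thebibliography}

\end{document}
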